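\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\LKs}{\mathbf{LK}^*}
\newcommand{\ox}{\otimes}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\emp}{[\,]}
\newcommand{\eps}{\varepsilon}

\title{Strong normalization for expansion nets, and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McKinley's expansion nets are canonical proof nets for classical
propositional logic. They have polynomial-time correctness checking,
sequentialization, and a weakly normalizing cut-elimination. We strengthen
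the last property: the cuts of a net can be eliminated in any order. More
precisely, McKinley's reduction steps contain a decidable, strongly
normalizing system in which every cut of every net can be reduced.

We then show that the two natural further improvements are impossible.
Reduction by copying kingdoms does not terminate, even on a net with one
propositional letter, no weakening and five cuts on $p\land\bar p$. In
fact, no system of McKinley's steps which is closed under contexts and has
cut-free normal forms is strongly normalizing. No such system is confluent,
and neither is any system in which every cut can be reduced. The same
mechanism gives an infinite kingdom reduction of a first-order Herbrand
net, which settles the question of strong normalization for that calculus.
\end{abstract}

\section{Introduction}

A proof net forgets the order in which independent inferences were made.
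This is what makes it a good representative of a proof, but it creates a
difficulty for cut-elimination. To reduce a cut against a contraction one
copies a subproof, and a net without boxes no longer says where that
subproof ends. A reduction step therefore involves two choices: which cut
to reduce, and which part of the net to copy or erase.

The \emph{expansion nets} of McKinley~\cite{McK} represent the proofs of a
classical sequent calculus $\LKs$, up to rule permutations and the order of
contractions. They are checkable in polynomial time, and every correct net
comes from a sequent proof. McKinley's cut-elimination theorem states that
every net has \emph{some} reduction to a cut-free net. His procedure
controls both choices: it works on a topmost cut, treats its residuals in
a prescribed order, and always copies the smallest possible subnet, the
\emph{kingdom}.

We show that the first choice can be given away entirely. There is a
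strongly normalizing system of McKinley's steps which is \emph{total}: any
cut can be reduced at any time, and any contraction can be split in any way
(Theorem~\ref{thm:sn}). The system is defined on the nets themselves, so
canonicity, correctness checking and sequentialization are unaffected.

One would like more. As in the $\lambda$-calculus, a reduction of a
subproof should remain a reduction in any larger proof; we call such a
system \emph{compositional}. One would also like confluence. The obvious
candidate is kingdom reduction, which is both total and compositional. We
show that it does not terminate (Theorem~\ref{thm:loop}). We then determine
what any system of these steps can achieve:
\begin{center}
\begin{tabular}{l|ll}
 & strongly normalizing & confluent\\ \hline
total & possible (Theorem~\ref{thm:sn}) & impossible (Theorem~\ref{thm:conf})\\
compositional & impossible (Theorem~\ref{thm:nocomp}) & impossible (Theorem~\ref{thm:conf})
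\end{tabular}
\end{center}
The infinite reduction adapts to McKinley's first-order \emph{Herbrand
nets}~\cite{McKH}, for which only weak normalization was
known (Theorem~\ref{thm:herbrand}).

\subsection{Structure of the paper}
Section~\ref{sec:prelim} recalls expansion nets and defines reduction
systems, and Section~\ref{sec:existing} discusses earlier work.
Section~\ref{sec:sn} proves strong normalization.
Sections~\ref{sec:loop} and~\ref{sec:conf} prove the negative results for
expansion nets, and Section~\ref{sec:herbrand} treats Herbrand nets.

\section{Preliminaries}\label{sec:prelim}

\subsection{Expansion nets}
Formulae are built from atoms $p,\bar p$ and $\top,\bot$ by $\land$ and
$\lor$, and $\bar A$ is the De Morgan dual of $A$. Conjunctions, atoms
$\bar p$ and $\bot$ are \emph{positive}; their duals are \emph{negative}.
(The opposite convention for atoms is obtained by exchanging $p$ and
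$\bar p$.) \emph{Trees} $t$ and \emph{witnesses} $w$ are given by
\[
t::=1\mid(w+\dots+w)\mid t\lor t\mid t\lor *\mid *\lor t,
\qquad w::=x\mid\bar x\mid t\ox t .
\]
The sums, called \emph{expansions}, are nonempty and unordered. A tree of
type $p$ is a sum of variables $x$, and a tree of type $\bar p$ is a sum of
variables $\bar x$. A tree of type $A\land B$ is a sum of witnesses
$s\ox t$ with $s:A$ and $t:B$. A tree of type $A\lor B$ is $s\lor t$,
$s\lor *$ or $*\lor t$, with $s:A$ and $t:B$. Finally $1:\top$. The
immediate subterms of a node are its \emph{successors}, and nodes other
than $*$ are \emph{proper}. A \emph{cut} $s\bowtie t$ is an unordered pair
of trees of dual types; we write the positive one first when it is known.

Consider a finite forest of typed trees and cuts in which the variables
are distinct and occur in dual pairs $x,\bar x$ of dual types. Its graph
has the edges of the forest, and an edge, called a \emph{wire}, for each
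dual pair. Expansions, and $\lor$-nodes with two proper successors, are
\emph{switched}. A \emph{switching} keeps just one successor edge at each
switched node. A \emph{switching path} is a simple path in the undirected
graph of some switching. The forest is a \emph{net} if the graph of every
switching is acyclic. Its \emph{type} is the sequent of types of its
non-cut roots. Nets are taken up to renaming of wires.

The annotated calculus $\LKs$ has axioms $(\bar x):\bar p,(x):p$ and
$1:\top$. Its unary rules form $s\lor t$, $s\lor *$ or $*\lor t$, or
contract two expansions of the same type by adding them. Its binary rules
form $(s\ox t)$ or $s\bowtie t$ from one root of each premiss, or just
juxtapose the premisses (\textsc{Mix}). The sequentialization
theorem~\cite[\S6.3, \S7]{McK} states that the derivable forests are
exactly the nets.

\subsection{Subnets and kingdoms}
A \emph{subnet} is a set of nodes, closed under successors and wires and
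with no $*$ as a root, which contains every switching path between two of
its members. A path can enter or leave such a set only at a root, so the
last condition says that no two roots are joined by a switching path
running outside the set.

We use the following result of~\cite[\S6.1--6.2]{McK}, which builds
on~\cite{BvdW,Bel}. For each proper node $X$ there is a least subnet $k(X)$
with $X$ as a root, the \emph{kingdom} of $X$. It is \emph{contiguous}:
each of its nodes is joined to $X$ by a switching path inside it.

Subnets are closed under intersection, so $k(X)$ is also the least subnet
containing $X$. Its roots other than $X$ are witnesses or cuts, since any
other root could be removed.

\begin{lemma}\label{lem:king}
Let $c=s\bowtie t$ be a cut. A subnet with $t$ as a root is disjoint from
$k(s)$, and $k(c)=\{c\}\cup k(s)\cup k(t)$.
\end{lemma}
\begin{proof}
Suppose that a subnet $H$ with root $t$ meets $k(s)$. Follow a switching
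path in $k(s)$ from $s$ to its first node $Y$ in $H$. Then
$t,c,s,\dots,Y$ is a switching cycle, or a switching path which leaves $H$
and returns to it. Both are impossible. A switching path outside
$\{c\}\cup k(s)\cup k(t)$ joining the two kingdoms would, by contiguity,
close a switching cycle through $c$. So this union is a subnet, and it is
clearly contained in $k(c)$.
\end{proof}

\subsection{Basic steps and reduction systems}
The \emph{basic steps} are those of~\cite[\S7.1]{McK}, where they are shown
to take nets to nets.
\begin{itemize}
\item[(L)] Replace $(s_1\ox s_2)\bowtie(t_1\lor t_2)$, with $t_1,t_2$
proper, by $s_1\bowtie t_1$ and $s_2\bowtie t_2$.
\item[(A)] Delete $(\bar x)\bowtie t$ and replace $x$ by the summands of $t$.
\item[(C)] Given $(s+s')\bowtie t$, where the positive side has been
partitioned into nonempty sums $s$ and $s'$, choose a subnet $H$ whose
roots are $t$, witnesses and cuts. Replace $H$ by two copies $H^L,H^R$,
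each root witness $w$ of $H$ by $w^L+w^R$, and the cut by $s\bowtie t^L$
and $s'\bowtie t^R$.
\item[(W)] Given $(s_1\ox s_2)\bowtie(t\lor *)$, choose a subnet $E$ with
root $s_2$. Each other root of $E$ must be a root of the net, or a
successor of a switched node which has a successor outside $E$. Erase $E$,
putting $*$ in place of each erased disjunct, and replace the cut by
$s_1\bowtie t$. The step for $*\lor t$ is symmetric.
\end{itemize}
A step (W) may replace the type by a subsequent; the others preserve it. A
\emph{kingdom step} is a step (L), (A), or (C) with $H=k(t)$.

Let $G$ be a subnet of $F$ whose roots are witnesses and cuts. Wrapping
each root witness in a one-term expansion gives a net $\widehat G$. A step
(L), (A) or (C) of $\widehat G$ \emph{induces} a step of $F$, with the same
cut, partition and subnet.

\begin{definition}
A \emph{redex} is a cut, together with a partition of its positive side
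into two nonempty sums if that side has several summands. A \emph{system}
is a set of basic steps which contains at least one step from every net
that has a cut. A system is
\begin{enumerate}
\item \emph{total} if it contains a step at every redex of every net;
\item \emph{compositional} if it contains all steps induced by its steps
(L), (A) and (C).
\end{enumerate}
\end{definition}
Compositionality asks nothing of (W). Our counterexamples contain no $*$,
so they do not depend on how erasure is treated.

\section{Existing normalization results}\label{sec:existing}

\subsection{Sequent calculi and polarized nets}
Strongly normalizing cut-elimination for classical sequent calculi is well
known~\cite{DJS,UB}. There are also strongly normalizing and confluent
classical nets based on polarization or focusing, such as those of
Laurent~\cite{Lau} and of Guerrini and Masini~\cite{GM}. These results do
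not concern $\LKs$ modulo its rule permutations. Section~\ref{sec:sn}
borrows from this tradition: it uses a continuation-passing translation in
the style of Girard's $\mathbf{LC}$~\cite{Gir}, and Tait's
method~\cite{Tait}. The additional work is to make every step a single basic
step on nets, although weakening is available only inside a disjunction.

\subsection{More abstract proof objects}
The $\mathbb B$-nets of Lamarche and Stra{\ss}burger~\cite{LS} and the
combinatorial proofs of Hughes~\cite{Hug} have terminating
cut-elimination; see also~\cite{Str}. As explained in~\cite[\S4]{McK}, the
former lack polynomial-time checking, and the latter lack
sequentialization into an ordinary sequent calculus.

\subsection{Nets for Herbrand's theorem}
For Herbrand nets, McKinley~\cite{McKH} proved that kingdom reduction is
weakly normalizing and not confluent, and that copying the \emph{largest}
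subnet can give infinite reductions. Heijltjes~\cite{Hei} found an infinite
reduction of proof forests. It relies on a dependency between the two sides
of a cut, which a switching criterion forbids. Aschieri, Hetzl and
Weller~\cite{AHW} record that only weak normalization is known for these
two formalisms, and conjecture strong normalization for a third.

\section{Eliminating cuts in any order}\label{sec:sn}

The idea is to let a sequentialization choose the subnets, and to carry it
along the reduction. At the end we remove the dependence on the
sequentialization.

\subsection{Programs}
We need a notation for derivations in which contractions and disjunction
rules are invisible. Define a list of formulae $L(A)$ by
$L(A\lor B)=L(A)L(B)$, and $L(A)=A$ if $A$ is not a disjunction. Take
variables $\alpha,\beta,\dots$ typed by non-disjunctive formulae.

\begin{definition}
\emph{Programs} $M$ and \emph{blocks} $B$ are given by
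\[
M::=\ax(\alpha,\beta)\mid\one(\beta)\mid\alpha\langle B,B'\rangle
\mid B\bowtie B'\mid M\,\|\,M,\qquad B::=\lambda\vec\alpha.M .
\]
A block of type $A$ binds a list of variables of types $L(A)$. The first
four program forms are \emph{instructions}. In $\ax(\alpha,\beta)$ we have
$\alpha:\bar p$ and $\beta:p$, and in $\one(\beta)$ we have $\beta:\top$.
In $\alpha\langle B,B'\rangle$ we have $B:A$, $B':A'$ and
$\alpha:A\land A'$. The blocks of a cut $B\bowtie B'$ are unordered and
have dual types. A block is \emph{vacuous} if none of its variables occurs
in its body. A program or block is \emph{clean} if it contains no vacuous
block.
\end{definition}

Bound variables are always kept distinct. A whole program comes with an
\emph{interface}: a list of variables of types $L(A)$ for each conclusion
$A$. These variables are distinct and include all the free variables.

A clean program determines a forest, as follows. Each $\ax(\alpha,\beta)$
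creates a wire, with $\bar x$ \emph{addressed} to $\alpha$ and $x$ to
$\beta$. Each $\one(\beta)$ addresses a \emph{token} to $\beta$. Each
$\alpha\langle B,B'\rangle$ addresses the witness $\tr(B)\ox\tr(B')$ to
$\alpha$, and each $B\bowtie B'$ creates the cut $\tr(B)\bowtie\tr(B')$.
The tree of a variable is $*$ if nothing is addressed to it. Otherwise it
is the sum of the witnesses addressed to it, or $1$ at type $\top$. The
tree $\tr(B)$ joins the trees of the variables of $B$ along the
disjunctions of its type, with $*\lor *$ read as $*$. The conclusions are
built in the same way, and those equal to $*$ are dropped. Note that the
forest depends only on the instructions and on the variables of their
blocks, and not on how they are nested.

The \emph{stem} of a block or conclusion is the part of its tree strictly
below the witnesses addressed to its variables. The \emph{scope} of a block
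consists of its stem and everything created in its body, including the
stems of inner blocks. In arguments about paths we treat tokens as extra
leaves above a switched node $1$. This changes no path between the other
nodes.

\begin{lemma}\label{lem:scope}
The forests of clean programs are exactly the nets. The scope of a block
$B$ is a subnet, whose roots are $\tr(B)$, witnesses and cuts.
\end{lemma}
\begin{proof}
Every net has a derivation, which we turn into a clean program by
induction. Contraction identifies two interface variables. The disjunction
rules concatenate two interface lists, or pad one with unused variables.
The other rules give the corresponding program forms.

Conversely, fix a switching, and build its graph by induction on the
program. Each stem node keeps at most one proper successor. So when a stem
is added, each of its components is attached to the existing graph by at
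most one edge. A tensor or cut node joins two disjoint graphs by one edge
to each, and $\|$ is disjoint union. None of these operations creates a
cycle, or a new path between two nodes of one of the graphs to which it is
applied. Hence the forest is a net, and no switching path leaves a scope
and returns to it. The other conditions on scopes hold by construction.
\end{proof}

\subsection{Reducing programs}
Consider a cut $(\lambda\alpha.M)\bowtie B_0$ of a clean program, with
$\alpha$ positive. The occurrences of $\alpha$ correspond to the summands
of the positive side. We define a \emph{program step} at each redex.

If $\alpha$ occurs several times, rename its occurrences to $\alpha_1$ and
$\alpha_2$ according to the partition, obtaining $M'$, and rewrite
\begin{equation}\label{eq:split}
(\lambda\alpha.M)\bowtie B_0\ \longmapsto\
\bigl(\lambda\alpha_1.((\lambda\alpha_2.M')\bowtie B_0)\bigr)\bowtie B_0 .
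\end{equation}
If $\alpha$ occurs once, write $M=C[I]$, where $I$ is the instruction which
addresses a witness to $\alpha$. First \emph{move} the cut, replacing it by
$C[(\lambda\alpha.I)\bowtie B_0]$. This gives a clean program with the same
net. Then apply one of
\begin{align}
(\lambda\alpha.\ax(\alpha,\beta))\bowtie\lambda\gamma.N
&\ \longmapsto\ N[\beta/\gamma],\label{eq:ax}\\
(\lambda\alpha.\alpha\langle B,B'\rangle)\bowtie\lambda\vec\xi\vec\eta.N
&\ \longmapsto\ B\bowtie\lambda\vec\xi.(B'\bowtie\lambda\vec\eta.N).\label{eq:log}
\end{align}
Here $\vec\xi$ and $\vec\eta$ are the variables of the two disjuncts.

After~\eqref{eq:log}, one of the two new blocks may be vacuous. In that
case we \emph{clean up}: while there is a vacuous block, take the innermost
one, and replace the instruction owning it by the body of that block. Only
blocks enclosing that instruction can become vacuous as a result. So the
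vacuous blocks are always nested. At each replacement, both the retained
body and the discarded sibling block are therefore clean.

\begin{proposition}\label{prop:sim}
A program step performs one basic step on the net, at the same redex.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:scope}, \eqref{eq:split} is (C), with $H$ the scope of
$B_0$. Rule~\eqref{eq:ax} is (A). Rule~\eqref{eq:log} is (L) if neither new
block is vacuous.

In the remaining case, the first replacement of the clean-up discards one
of $B,B'$, say $D=\lambda\vec\zeta.M_0$. Write the program after the move
as $C[R(D)]$, where $R(D)$ is the left side of~\eqref{eq:log}. Write
$C[R']$ for the program after the first replacement.

We may assume that $C[R']$ is clean. For suppose that its innermost vacuous
block is $\lambda\vec\delta.C_1[R']$, owned by an instruction $J$, so that
$C=C_0[J(\lambda\vec\delta.C_1)]$. Then the variables $\vec\delta$ occur
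only in $M_0$. Hence
\[
C_0\bigl[C_1\bigl[R\bigl(\lambda\vec\zeta.J(\lambda\vec\delta.M_0)\bigr)\bigr]\bigr]
\]
is a clean program with the same net as $C[R(D)]$. For this program the
first replacement gives $C_0[C_1[R']]$, which is the next stage of the
original clean-up. Repeating this justifies the assumption.

Let $E$ consist of the scope of $D$ and of every proper stem node which is
fed only by witnesses and tokens in that scope, together with the leaves
$*$ attached to these nodes. In any switching, each added node is joined to
the scope by a path in $E$. The scope is a subnet and the switching is
acyclic, so $E$ is a subnet. As $C[R']$ is clean, no block outside $D$ has
its whole stem in $E$. Thus every root of $E$ other than $\tr(D)$ is a root
of the net, or a successor of a stem node with another proper successor
outside $E$. So (W) applies to $E$, and its result is the net of $C[R']$.
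\end{proof}

\subsection{Termination of program steps}
We use the simply typed $\lambda$-calculus over one base type $o$. Let
$\to$ be the closure under contexts of $\beta$-reduction and of
\emph{projection}: $u\to v$, where $u$ and $v$ have type $o$, $v$ is a
proper subterm of $u$, and no free variable of $v$ is bound in $u$.

\begin{lemma}\label{lem:tait}
The relation $\to$ is strongly normalizing.
\end{lemma}
\begin{proof}
The relation is stable under substitution, and subterms of strongly
normalizing (SN) terms are SN. We need two facts about terms of type $o$.

(i) If the $v_i$ are SN, so is $x\vec v$. Indeed, an infinite reduction
must project at the root, and this gives a subterm of a reduct of some
$v_i$.

(ii) If $u$ and $t[u/x]\vec v$ are SN, so is $(\lambda x.t)u\vec v$. Here
$t$, $u$ and the $v_i$ are SN, so an infinite reduction must contract the
head redex or project at the root. The first gives a reduct of
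$t[u/x]\vec v$. The second gives a subterm of a reduct of $t$, $u$ or some
$v_i$, since the other proper subterms have function types.

Call a term of type $o$ reducible if it is SN, and a term of function type
reducible if it takes reducible arguments to reducible results. By (i) and
induction on types, reducible terms are SN, and a variable applied to SN
terms is reducible. By (ii), $\lambda x.t$ is reducible if $t[u/x]$ is
reducible for all reducible $u$. Induction on terms now shows that every
term is reducible under every reducible substitution.
\end{proof}

Give variables of type $p$ or $\top$ the simple type $o$. Give a variable
of positive type $A$ the simple type $\tau_1\to\dots\to\tau_n\to o$, where
the $\tau_i$ are the simple types of the members of $L(\bar A)$. For an
abstraction $f=\lambda\alpha.u$ over a positive variable of type $A$, and
an abstraction $g$ over variables of types $L(\bar A)$, put
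\[ f\star g=g\star f=u[g/\alpha]. \]
Fix a variable $m:o\to o\to o$. Programs translate to terms of type $o$:
\begin{gather*}
\sem{\ax(\alpha,\beta)}=\alpha\beta,\qquad
\sem{\one(\beta)}=\beta,\qquad
\sem{M\,\|\,N}=m\sem M\sem N,\\
\sem{\lambda\vec\alpha.M}=\lambda\vec\alpha.\sem M,\qquad
\sem{B\bowtie B'}=\sem B\star\sem{B'},\\
\sem{\alpha\langle B,B'\rangle}
=\sem B\star\lambda\vec\xi.\bigl(\sem{B'}\star\lambda\vec\eta.\alpha\vec\xi\vec\eta\bigr).
\end{gather*}
In the last line, $\vec\xi$ and $\vec\eta$ are fresh lists for the duals of
the types of $B$ and $B'$.

By induction, every free variable of a clean program occurs in its
translation, and no use of $\star$ in that translation erases its argument.
This has two consequences. First, $\sem M\to^*\sem{M'}$ always implies
$\sem{C[M]}\to^*\sem{C[M']}$, and if $C[M]$ is clean the same holds for
$\to^+$. Second, for clean $M$, the term $\sem M$ has at least one
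application for each instruction $\ax(\alpha,\beta)$ or
$\alpha\langle B,B'\rangle$. Distinct cuts have distinct positive
variables, and each of these heads such an instruction. So the number of
cuts of $M$ is at most the size of $\sem M$.

\begin{proposition}\label{prop:term}
There is no infinite sequence of program steps.
\end{proposition}
\begin{proof}
Substitution commutes with $\star$, so neither~\eqref{eq:split} nor moving
a cut changes the translation. Rule~\eqref{eq:split} increases the number
of cuts, and so can be applied only finitely many times in succession. By
Lemma~\ref{lem:tait}, it suffices to show that every other program step
reduces the translation by $\to^+$.

The left side of~\eqref{eq:ax} translates to $(\lambda\gamma.\sem N)\beta$.
The left side of~\eqref{eq:log} translates to
\[
\sem B\star\lambda\vec\xi.\bigl(\sem{B'}\star
\lambda\vec\eta.(\lambda\vec\xi\vec\eta.\sem N)\vec\xi\vec\eta\bigr).
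\]
The displayed redex is not erased, because $B$ and $B'$ are clean. So each
left side reduces to the translation of the right side in at least one
$\beta$-step.

It remains to consider a clean-up replacement. Let the instruction $J$ own
a vacuous block $\lambda\vec\delta.N$ and a clean block. In forming
$\sem J$, the abstraction $\lambda\vec\delta.\sem N$ is used in one of two
ways. If it is positive, $\star$ returns $\sem N$. If it is negative, it is
substituted for a variable which does occur. When $J$ is a tensor, the
other use of $\star$ involves the clean block, and neither erases nor
alters $\sem N$. Thus $\sem N$ is a subterm of $\sem J$, with no variable
captured, and $\sem J$ equals $\sem N$ or projects to it.
\end{proof}

\subsection{The strong normalization theorem}
\begin{theorem}\label{thm:sn}
There is a decidable system which is total and strongly normalizing. In
this system, whatever redexes are chosen, a net of type $\Gamma$ reduces in
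finitely many steps to a cut-free net whose type is a subsequent of
$\Gamma$.
\end{theorem}
\begin{proof}
Let $\mathcal N_0$ be the set of cut-free nets. Let $\mathcal N_{n+1}$ be
the set of nets which have, at each of their redexes, a basic step into
$\mathcal N_n$. These sets increase with $n$.

A clean program has finitely many redexes. By Proposition~\ref{prop:term}
and K\"onig's lemma, its reductions have a maximal length $n$. By
Proposition~\ref{prop:sim} and induction on $n$, its net lies in
$\mathcal N_n$. So by Lemma~\ref{lem:scope}, every net $F$ has a least
$n=\rho(F)$ with $F\in\mathcal N_n$. A net admits finitely many basic
steps, so membership of $\mathcal N_n$ is decidable uniformly in $n$, and
$\rho$ is computable.

Take all the basic steps which decrease $\rho$. This system is decidable
and strongly normalizing, and it is total by the definition of $\rho$.
\end{proof}

\begin{remark}
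The system depends only on the net, but we do not claim that $\rho$ can be
computed efficiently. To eliminate cuts in an arbitrary order one need not
compute it. It is enough to sequentialize once and to follow the program
steps, which supply the subnets without search.
\end{remark}

\section{Failure of termination for compositional systems}\label{sec:loop}

\subsection{Loose wires and simple cuts}
The nets we build have two conclusions, an expansion of type $p$ and an
expansion of type $\bar p$, which we do not display. A wire is \emph{loose}
if one of its ends is a summand of one of these two expansions. They are
switched roots, so a loose wire is a dead end for switching paths.

We write $[x_1,\dots,x_n]$ for an atomic expansion with the listed summands
and any number of further summands on loose wires. In particular, $\emp$ is
a nonempty sum of ends of loose wires. An expression in this notation
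describes a family of nets.

Let $T=p\land\bar p$. A cut on $T$ is \emph{simple} if it contains no $*$,
its positive side has at most two summands, no wire has both ends in it,
and each expansion of type $p$ in it has the form $[y]$ or $\emp$. To
\emph{discharge} it is to apply kingdom steps to it and to its residuals
until none is left.

\begin{lemma}\label{lem:discharge}
Every discharge of a simple cut terminates. Whatever order and partitions
are chosen, the result is obtained as follows. Apply the kingdom step
\textup{(C)} if there are two summands, and then \textup{(L)}. Remove each
resulting cut $[\bar x_1,\dots,\bar x_n]\bowtie[y]$, putting
$\bar x_1,\dots,\bar x_n$ in place of $\bar y$ in its bracket. Remove each
resulting cut $[\bar x_1,\dots,\bar x_n]\bowtie\emp$, making the $x_i$
loose.
\end{lemma}
\begin{proof}
The steps at type $T$ involve no choice. The kingdom of $[y]$ or $\emp$
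consists of that expansion and the ends of its wires, since at most one of
these wires is not loose. So a step (C) at one of the atomic cuts only
doubles the wires of its negative side. Once each positive summand has been
split off and removed by (A), there is one wire from the far end of each
positive summand to the far end of each negative summand. These far ends
lie outside all the residuals, so the residuals do not interfere with one
another.
\end{proof}

\subsection{An infinite kingdom reduction}
For trees $t:\bar p\lor p$ and $r:\bar p$, let $K(t,r)$ be the following
pair of cuts, with fresh wires $a,b,f,g$:
\begin{align*}
&([a]\ox[\bar b]+[f]\ox[\bar g])\bowtie t &&\text{(the \emph{main cut})},\\
&(\emp\ox[\bar f]+[g]\ox r)\bowtie([\bar a]\lor[b]) &&\text{(the \emph{side cut})}.
\end{align*}
If $t$ is read as a function, then $K$ applies it three times in a row, and
the first and third calls share one copy of $t$. With a fresh wire $d$, put
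\[
S(x,y,e)\;=\;K([\bar y]\lor[x],[\bar d]),\quad
([d]\ox\emp)\bowtie(\emp\lor[e]).
\]
We call the last cut the \emph{latch}. Our family of nets is
\[
\Omega\;=\;K([\bar x,\bar e]\lor[y],\emp),\quad S(x,y,e).
\]
The latch holds $S$ inside the kingdom of $[\bar x,\bar e]\lor[y]$, so $S$
will be copied. We shall then open the latch of one copy, and use the side
cut to plug the other copy into it.

The family contains a net. Take one loose wire in each empty bracket and no
others. To derive the positive side of a main cut, form the chain of
tensors $\emp\ox[\bar f]$, $[f]\ox[\bar g]$, $[g]\ox r$ from four axioms.
Contract the first tensor with the third, cut the result against the net
$[\bar a]\lor[b],\ ([a]\ox[\bar b])$, and contract the two remaining
tensors. Now start from the axioms for $x$ and $y$, joined by
\textsc{Mix}, and form $[\bar y]\lor[x]$. Add the main cut of $S$, and then
the latch, whose negative side is also made using \textsc{Mix}. Form
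$[\bar x,\bar e]\lor[y]$, add the outer main cut, and contract the
remaining conclusions.

\begin{theorem}\label{thm:loop}
Every net of the form $\Omega$ reduces to another net of that form by
three discharges of simple cuts. Hence kingdom reduction is not strongly
normalizing.
\end{theorem}
\begin{proof}
\emph{First discharge: the outer main cut.} Let
$u=[\bar x,\bar e]\lor[y]$. Then $k(u)$ contains $x$ and $e$. There is a
switching path from $x$ to $e$ which passes, in order, through the main cut
of $S$, its wire $a$, the side cut of $S$, the wire $d$ and the latch. So
$k(u)$ contains all three cuts of $S$. Conversely, $u$ and $S$ are attached
to the rest of the net only by the edge below $u$ and by loose wires. So
$k(u)$ consists of $u$, $S$ and the ends of their loose wires.

Index its copies by $1$ and $2$. The atomic cuts which arise are
\[
[\bar x_1,\bar e_1]\bowtie[a],\quad[\bar b]\bowtie[y_1],\quad
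[\bar x_2,\bar e_2]\bowtie[f],\quad[\bar g]\bowtie[y_2].
\]
By Lemma~\ref{lem:discharge} we obtain, up to renaming,
\[
(\emp\ox[\bar x_2,\bar e_2]+[y_2]\ox\emp)\bowtie([\bar x_1,\bar e_1]\lor[y_1]),
\quad S(x_1,y_1,e_1),\quad S(x_2,y_2,e_2).
\]

\emph{Second discharge: the latch of the first copy.} The atomic cuts are
$\emp\bowtie[d_1]$ and $\emp\bowtie[e_1]$, so $\bar d_1$ and $\bar e_1$
become loose. We obtain
\[
(\emp\ox[\bar x_2,\bar e_2]+[y_2]\ox\emp)\bowtie([\bar x_1]\lor[y_1]),
\quad K([\bar y_1]\lor[x_1],\emp),\quad S(x_2,y_2,e_2).
\]

\emph{Third discharge: the first cut displayed.} The kingdom of
$[\bar x_1]\lor[y_1]$ consists only of that tree and the ends of its wires.
Indeed, a path outside this set from $x_1$ to $\bar y_1$ would use both
successor edges of $[\bar y_1]\lor[x_1]$. A switching path outside it from
either of them to the root $[\bar x_1]\lor[y_1]$ would close a switching
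cycle. So $K$ is not copied, and its argument becomes
$[\bar y',\bar y'']\lor[x',x'']$. The atomic cuts are
\[
[\bar x']\bowtie\emp,\quad[\bar x_2,\bar e_2]\bowtie[y'],\quad
[\bar x'']\bowtie[y_2],\quad\emp\bowtie[y''].
\]
Thus $x'$ and $\bar y''$ become loose, $\bar y'$ is replaced by
$\bar x_2,\bar e_2$, and $x''$ takes over the role of $y_2$. The result is
\[
K([\bar x_2,\bar e_2]\lor[y_2],\emp),\quad S(x_2,y_2,e_2),
\]
which has the form $\Omega$.
\end{proof}

\begin{remark}
Each cut is eliminated completely before the next is touched. So
termination cannot be restored by splitting contractions all at once, or by
bundling a step (C) with the logical steps which follow it.
\end{remark}

\subsection{Arbitrary compositional systems}
A system might try to avoid this reduction by refusing to copy cuts. We now
show that no restriction helps if the system is compositional. Call a cut
\emph{isolated} if its kingdom contains no other cut.

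\begin{lemma}\label{lem:forced}
A compositional system contains a kingdom step at each isolated cut of a
net without $*$.
\end{lemma}
\begin{proof}
Let $c=s\bowtie t$ be isolated. The system contains a step of
$\widehat{k(c)}$, necessarily at $c$. Suppose it is a step (C), with subnet
$H$. By Lemma~\ref{lem:king}, $H\subseteq k(t)$, and so $H=k(t)$. The
induced step is therefore a kingdom step.
\end{proof}

\begin{theorem}\label{thm:nocomp}
No compositional system is strongly normalizing. There is a single net on
which all such systems have infinite reductions.
\end{theorem}
\begin{proof}
We hide cuts by turning them into witnesses. With fresh wires $m,n$, let
\[
I^-=(\bar m)\lor(n),\qquad I^+=((m)\ox(\bar n)),\qquad
I=I^-\lor I^+:\bar T\lor T .
\]
A \emph{guard} is a cut $(s_1\ox t_1+\dots+s_l\ox t_l)\bowtie I$ on
$T\land\bar T$. Other cuts are \emph{live}. The \emph{reading} $G^\circ$ of
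a net $G$ replaces each guard by the cuts $s_i\bowtie t_i$.

A switching path which enters the expansion of a guard from a summand can
continue only into $I$, which is a dead end. So the nodes removed in
forming $G^\circ$ affect neither correctness nor the kingdoms of the other
nodes, and no guard lies in the kingdom of another cut. In particular, a
kingdom step at a live cut of $G$ performs the same kingdom step on
$G^\circ$.

A subnet which contains a live cut contains an isolated live cut: take one
whose kingdom is minimal, and apply Lemma~\ref{lem:king}. By
Lemma~\ref{lem:forced}, a compositional system can therefore always take a
kingdom step at some live cut of such a subnet.

Suppose that $G$ has no live cut and no $*$, and that $s\bowtie t$ is a
simple cut of $G^\circ$. We show that the system can discharge it, in three
stages.

\emph{Releasing the cut.} The guard with summand $s\ox t$ is isolated, and
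$k(I)$ is just the tree $I$. Splitting this guard gives two guards and does
not change the reading. Whatever partitions the system uses, it can repeat
this until $s\ox t$ stands alone. A step (L) then gives the live cuts
$s\bowtie I^-$ and $I^+\bowtie t$.

\emph{Removing the identity.} The kingdom $k(t)$, the tree $I^-$ and the
cut $I^+\bowtie t$ with its trees together form a subnet $H$. This is
because the outside of $H$ in the present reading is the outside of $k(t)$
in $G^\circ$, with the root $I^-$ in place of $t$. The only live cut in $H$
is $I^+\bowtie t$, and it is simple. Kingdom steps at cuts of $H$ affect the
outside only by replacing a root witness with several summands of the same
expansion, so $H$ remains a subnet. The system can therefore discharge
$I^+\bowtie t$. By Lemma~\ref{lem:discharge}, this turns $s\bowtie I^-$ into
$s\bowtie t$.

\emph{Discharging the cut.} Now $s\bowtie t$ is the only live cut, so the
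system can discharge it. The result has no live cut. By
Lemma~\ref{lem:discharge}, its reading is the result of discharging
$s\bowtie t$ in $G^\circ$.

Finally, take a net of the form $\Omega$, and replace each cut
$s\bowtie t$ by a guard $(s\ox t)\bowtie I$. From this net, every
compositional system can follow the infinite sequence of discharges of
Theorem~\ref{thm:loop}.
\end{proof}

\section{Failure of confluence}\label{sec:conf}

Non-confluence of kingdom reduction is to be expected from~\cite{McKH}.
The next theorem shows that no other way of choosing subnets repairs it.

\begin{theorem}\label{thm:conf}
No total system is confluent, and no compositional system is confluent.
\end{theorem}
\begin{proof}
Write $\bullet$ for an atomic expansion with a single summand, on a loose
wire. We again omit the two atomic conclusions. The following nets have one
more conclusion, of type $p\land p$:
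\begin{align*}
N&=(\bullet\ox\bullet+\bullet\ox\bullet)\bowtie((\bar z)\lor\bullet),
 \quad((z)\ox\bullet),\\
N_1&=(\bullet\ox\bullet+\bullet\ox\bullet)\bowtie((\bar z)\lor(y)),
 \quad((z)\ox(h)),\quad((\bar h)\ox(\bar y))\bowtie(\bullet\lor\bullet),\\
N_2&=(\bullet\ox(\bar b)+\bullet\ox\bullet)\bowtie((\bar v)\lor\bullet),
 \quad((z)\ox\bullet),\quad((\bar z)\ox\bullet)\bowtie((v)\lor(b)).
\end{align*}
They are correct. Apart from cycles through the atomic conclusions, the
only cycle of $N_1$ uses both successor edges of $(\bar z)\lor(y)$, and the
only cycle of $N_2$ uses both those of $(v)\lor(b)$. Eliminating the last
cut of $N_1$ or $N_2$, by one step (L) and two steps (A), gives $N$.

Call the number of summands of the conclusion $p\land p$ the \emph{width}.
There is no $*$, so no reduction decreases the width. In $N_1$, the kingdom
of $(\bar z)\lor(y)$ contains $(z)\ox(h)$, which lies on a switching path
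from $z$ to $\bar y$. So every step at the first cut of $N_1$ gives a net
of width $2$.

Suppose that the system is compositional. Both cuts of $N_1$ are isolated,
and so are the residuals of its last cut. Hence $N_1$ reduces both to $N$
and to a net of width $2$. The system also contains the kingdom step of
$N$, which turns $((z)\ox\bullet)$ into $((z'+z'')\ox\bullet)$. After that
step, every positive expansion inside a cut has one summand. Steps (L) and
(A) preserve this property and the width, and they decrease the size. So
$N$ reduces to a cut-free net of width $1$.

Suppose instead that the system is total. It contains all steps (L) and
(A), so $N_1$ and $N_2$ both reduce to $N$. Also $N_1$ reduces to a net of
width $2$. In $N_2$, a switching path runs from $(\bar v)\lor\bullet$
through the first cut, the wire $b$, the last cut and the wire $z$ to
$(z)\ox\bullet$. A subnet with root $(\bar v)\lor\bullet$ contains no node
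reached from that root by a switching path through the first cut. So the
only subnet which (C) can copy consists of that tree and the ends of its
two wires. After this step, as before, only (L) and (A) apply. So $N_2$
reduces to a cut-free net of width $1$.

In both cases, a net of width $2$ is convertible to a normal form of width
$1$, to which it cannot reduce. This contradicts confluence.
\end{proof}

\section{Herbrand nets}\label{sec:herbrand}

The net $\Omega$ uses \textsc{Mix}. Herbrand nets have no such rule, but
the same idea applies to them.

\subsection{Kingdom reduction for Herbrand nets}
We recall what we need from~\cite{McKH}. A tree for a quantifier-free
formula is a nonempty set $S$ of \emph{indices}, which name tautology
links. A tree for a universal formula is $\alpha[a].t$, with eigenvariable
$a$. A tree for an existential formula is a nonempty sum of witnesses
$\eps[M].t$, where $M$ is a first-order term. A Herbrand net is a forest of
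trees and cuts which is derivable from tautologies by the quantifier rules,
contraction and cut. All our quantifiers will be vacuous and all our
formulae closed.

The vertices of the graph are the nodes and the indices. Each vertex is
joined to its \emph{premisses}. These are its successors, together with the
members of $S$ in the case of a leaf $S$, and all nodes $\eps[M]$ with $a$
in $M$ in the case of $\alpha[a]$. A switching keeps one premiss edge at
each $\alpha$-node, expansion and leaf. Every switching of a Herbrand net
is a tree. A subnet is a set of vertices which is closed under premisses
and connected in every switching, and $k(X)$ is the least subnet with root
$X$.

Kingdom reduction, also called \emph{minimal reduction} in~\cite{McKH},
preserves Herbrand nets. We use only its two rules for quantified cuts.
\begin{description}
\item[Communication.] Replace $(\eps[M].s)\bowtie\alpha[a].t$ by
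$s\bowtie t$, and substitute $M$ for $a$ everywhere.
\item[Duplication.] Given $(s_0+s_1)\bowtie\alpha[a].t$, make two copies of
$k(\alpha[a])$, renaming its eigenvariables and indices, and cut them
against $s_0$ and $s_1$. Where a copied witness or index belongs to an
expansion or leaf outside the kingdom, put both copies there.
\end{description}

We need two observations.
\begin{itemize}
\item[(a)] No root of $k(X)$ other than $X$ is a switched node, since such
a root could be removed.
\item[(b)] For a cut $s\bowtie\alpha[a].t$, no iterated premiss of $s$ lies
in $k(\alpha[a])$. Indeed, in a suitable switching the path from
$\alpha[a]$ to it runs through the cut.
\end{itemize}

\subsection{An infinite reduction}
Let $P$ be a closed quantifier-free tautology and $\mathsf c$ a constant.
Put
\[
Q=(\eps[\mathsf c].\alpha[v_1].\{j\}+\eps[v_1].\alpha[v_2].\{j\}
+\eps[v_2].\alpha[v_3].\{j\}):\exists x\forall y.P .
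\]
An \emph{engine} with \emph{argument} $t$ consists of a main cut
$Q\bowtie t$ and one more cut. If that cut is
$(\eps[b].\{m\})\bowtie\alpha[z].\{j\}$, on $\exists x.P$, the engine is
\emph{latched on} the eigenvariable $b$. If it is $\{m\}\bowtie\{j\}$, on
$P$, the engine is \emph{open}. We require that $v_1,v_2,v_3,z,j,m$ occur
nowhere else. The argument is not counted as part of the engine.
Communication at the second cut opens a latched engine.

\begin{lemma}\label{lem:engine}
Let $X$ be an $\alpha$-node outside an engine $E$. If $E$ is latched on $b$
and $\alpha[b]\in k(X)$, then $E\subseteq k(X)$. Otherwise $E$ is disjoint
from $k(X)$.
\end{lemma}
\begin{proof}
The only edges leaving $E$ are the edge from the main cut to the argument
and, if $E$ is latched, the edge from $\eps[b]$ to $\alpha[b]$. In the
first case, $\eps[b]\in k(X)$. Take a switching in which $\alpha[b]$ keeps
its successor. The path from $\eps[b]$ to $X$ then passes through both cuts
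of $E$. So these cuts, and hence all of $E$, lie in $k(X)$. In the second
case, $k(X)\setminus E$ is closed under premisses. It is joined to
$k(X)\cap E$ by at most one edge, so it is connected in every switching. By
minimality it equals $k(X)$.
\end{proof}

\begin{theorem}\label{thm:herbrand}
Kingdom reduction of Herbrand nets is not strongly normalizing.
\end{theorem}
\begin{proof}
We omit leaves, and write dots for arbitrary further summands. Call a net
\emph{primed} if it contains
\begin{enumerate}
\item a cut $(w_1+w_2+w_3+\cdots)\bowtie\alpha[u].(\eps[b]+\cdots)$, where
\[
w_1=\eps[\mathsf c].\alpha[v_1],\qquad w_2=\eps[v_1].\alpha[v_2],\qquad
w_3=\eps[v_2].\alpha[v_3];
\]
\item besides this cut, an engine latched on $u$, with argument
$\alpha[b].(\eps[u]+\cdots)$.
\end{enumerate}
A primed net exists. Start from the tautology $\bar P,\bar P,P$, and
introduce $\eps[b]$ and $\eps[u]$ on the two copies of $\bar P$. Form
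$\alpha[b].(\eps[u])$, and add the two cuts of the engine. Then form
$\alpha[u].(\eps[b])$ and cut it against a fresh copy of $Q$. We show that
every primed net reduces, in at least one step, to a primed net.

Duplicate at the cut in (1), separating $w_2$ from the other summands. By
Lemma~\ref{lem:engine} the engine is copied, and with it its argument. Open
the copy on the side of $w_1$ and $w_3$. We now have the cuts
\[
(w_1+w_3+\cdots)\bowtie\alpha[u_1].(\eps[b_1]+\cdots),\qquad
(w_2)\bowtie\alpha[u_2].(\eps[b_2]+\cdots).
\]
We also have an open engine $E_1$ with argument
$\alpha[b_1].(\eps[u_1]+\cdots)$, and an engine $E_2$, latched on $u_2$,
with argument $\alpha[b_2].(\eps[u_2]+\cdots)$.

Duplicate at the first of these cuts, separating $w_1$ from $w_3$. By (b),
none of $w_1,w_2,w_3$ is copied; note that $w_2$ is a premiss of
$\alpha[v_1]$. Hence the second cut is not copied, and by (a) neither is
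$\alpha[u_2]$. By Lemma~\ref{lem:engine} neither engine is copied, and by
(a) neither are $\alpha[b_1]$ and $\alpha[b_2]$. So the first cut becomes
\[
(w_1+\cdots)\bowtie\alpha[u_3].(\eps[b_1]+\cdots),\qquad
(w_3+\cdots)\bowtie\alpha[u_4].(\eps[b_1]+\cdots),
\]
and the argument of $E_1$ becomes
$\alpha[b_1].(\eps[u_3]+\eps[u_4]+\cdots)$.

Now perform five communications, in this order:
\[
u_3:=\mathsf c,\qquad v_1:=b_1,\qquad u_2:=b_1,\qquad v_2:=b_2,\qquad u_4:=b_2 .
\]
The first, third and fifth use $w_1$, $w_2$ and $w_3$. The second and
fourth take place at the cuts produced by the first and third.

If the required witness is not alone in its expansion, we first split it
off by a duplication. From then on, each copied node or eigenvariable
stands for its copy on the side of that witness. This preserves everything
displayed: trees keep their shape apart from further summands, and an
eigenvariable is copied together with all its occurrences. By
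Lemma~\ref{lem:engine}, each engine is copied whole or not at all, and so
remains an engine.

At the end, the main cut of $E_1$ is
$Q\bowtie\alpha[b_1].(\eps[b_2]+\cdots)$. The engine $E_2$ is latched on
$b_1$, and its argument is $\alpha[b_2].(\eps[b_1]+\cdots)$. The net is
therefore primed, with $u=b_1$ and $b=b_2$.
\end{proof}

\section{Conclusion}

The cuts of an expansion net can be eliminated in any order
(Theorem~\ref{thm:sn}). The price is that the choice of steps must depend
on the surrounding net (Theorem~\ref{thm:nocomp}), and even at that price
confluence cannot be had (Theorem~\ref{thm:conf}). Copying only kingdoms
does not ensure termination, either for expansion nets or for Herbrand nets
(Theorems~\ref{thm:loop} and~\ref{thm:herbrand}).

We leave two questions open.

\subsubsection*{Efficient choice of subnets}
Is there a total, strongly normalizing system in which a step at a given
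redex can be found in polynomial time from the net alone?

\subsubsection*{Other reduction rules}
Our impossibility results concern McKinley's basic steps. They do not
exclude calculi with different or compound steps. In particular, they do
not decide the strong normalization conjecture of~\cite{AHW}, whose rules
follow a different duplication policy. It would be worth testing whether a
latch can be built there.

\end{document}
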